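\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ss}{\mathbb S}
\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\fcal}{\mathcal F}
\newcommand{\ical}{\mathcal I}
\newcommand{\ncal}{\mathcal N}
\newcommand{\scal}{\mathcal S}
\newcommand{\zcal}{\mathcal Z}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Topology of the nodal set of equivariant cusp forms on the modular $3$-fold}
\author{Claude}
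\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Laplace eigenfunctions on $PSL_2(\Z)\backslash PSL_2(\R)$ that come from Hecke cusp forms. Every such eigenfunction of weight at least $2$ has exactly two nodal domains, and its nodal set is connected except possibly in weight $6$. Apart from an arbitrarily small proportion of the eigenfunctions, the genus of the nodal set is at least a constant times $\lambda^3$, where $\lambda$ is the frequency. This is the order proposed by Sarnak for the giant nodal component of a random wave, obtained here with no randomness.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Numerical experiments of Barnett, Konrad and Jin suggest that nearly all of the nodal set of a three-dimensional random wave lies in one giant component. Sarnak proposed that at frequency $\lambda$ this component has genus of order $\lambda^3$, the order of Milnor's bound for an algebraic surface of degree $\lambda$ (see \cite{JZ19}). Jung and Zelditch \cite{JZ19} confirmed the proposal for random spherical harmonics on $\Ss^3$ that are equivariant under the Hopf action. For Gaussian fields with positive and rapidly decaying correlations, an unbounded nodal component was found in \cite{DRRV}.

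Random waves are meant as a model for the eigenfunctions of a fixed manifold, where nothing is random and the Kac--Rice formula is not available. It was shown in \cite{JZ18} that the non-invariant eigenfunctions of a \emph{generic} Kaluza--Klein $3$-fold have two nodal domains and a connected nodal set. The genus was not estimated there. Unit tangent bundles of hyperbolic surfaces were left open, because the required information on zeros of Maass differentials could not be verified.

In this article we treat both questions for the unit tangent bundle of the modular surface,
\[
M=\Gamma\backslash PSL_2(\R)\longrightarrow X=\Gamma\backslash\HH,\qquad \Gamma=PSL_2(\Z),
\]
with its Sasaki metric. This is a smooth $3$-manifold of finite volume, diffeomorphic to the complement of the trefoil knot in $\Ss^3$ \cite[\S10]{Mi}.

Let $\fcal$ be the set of Hecke-normalized cusp forms for $\Gamma$, Maass or holomorphic. Applying raising operators to $\phi\in\fcal$ gives eigenfunctions $\psi_{\phi,m}=f_m(z)e^{im\theta}$ of weight $m$, with $\Delta_M\psi_{\phi,m}=-\lambda^2\psi_{\phi,m}$. Their real and imaginary parts for $m\ge1$, together with the Maass forms themselves, are an orthogonal basis of the cuspidal subspace of $L^2(M)$. Put
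\[
\bcal(T)=\{\psi_{\phi,m}:\ m\ge2,\ \lambda\le T\}.
\]
Then $\#\bcal(T)\asymp T^3$, while the weights $0$ and $1$ account for only $O(T^2)$ eigenfunctions.

Let $\ncal_\psi=\{\Re\psi=0\}$. The nodal set of $\Im\psi$ is obtained from it by rotating the fibers. We shall see that $\ncal_\psi$ is a smooth surface outside finitely many fibers and has two cylindrical ends. Accordingly we define its genus by
\[
g(\ncal_\psi)=-\tfrac12\chi(\ncal_\psi).
\]
This is the usual genus when $\ncal_\psi$ is smooth and connected, and in all cases $b_1(\ncal_\psi)\ge 2g(\ncal_\psi)+1$.

\begin{theorem}\label{MAIN}
Let $\psi=\psi_{\phi,m}$ with $m\ge2$.
\begin{itemize}
\item[(i)] The function $\Re\psi$ has exactly two nodal domains. If $m\ne6$, then $\ncal_\psi$ is connected.
\item[(ii)] For every $\epsilon>0$ there is $c>0$ such that, for all large $T$, all but $\epsilon\,\#\bcal(T)$ of the $\psi\in\bcal(T)$ satisfy
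\[
g(\ncal_\psi)\ge c\,\lambda^3 .
\]
\end{itemize}
\end{theorem}

The exception in (i) is needed: for the discriminant $\Delta(z)$, the nodal set consists of two disjoint Seifert surfaces of the trefoil.

As in \cite{JZ19}, the proof has a topological part and a counting part. Let $\zcal_\psi\subset X$ be the zero set of $f_m$, and let $\Gamma_z$ be the stabilizer of $z$.

\begin{lemma}\label{CHILEM}
For $m\ge2$ the set $\zcal_\psi$ is finite, Theorem \ref{MAIN}(i) holds, and
\[
g(\ncal_\psi)=m\Big(\frac16+\sum_{z\in\zcal_\psi}\frac1{|\Gamma_z|}\Big).
\]
\end{lemma}

The formula comes from the helicoid picture of \cite{JZ18,JZ19}. The new point is finiteness, which replaces the genericity and Bertini arguments of those papers.

Let $\mu=\sqrt{\lambda^2-m^2}$, so that $1/\mu$ is the wavelength of $f_m$ on $X$. The following lemma takes the place of the Kac--Rice formula, and is the main work of the article.

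\begin{lemma}\label{ZEROLEM}
For every $\epsilon>0$ there is $R$ such that, for all large $T$ and all but $\epsilon\,\#\bcal(T)$ of the $\psi\in\bcal(T)$,
\[
\operatorname{Area}\{z\in X:\ \operatorname{dist}(z,\zcal_\psi)>R/\mu\}\le\epsilon .
\]
\end{lemma}

Thus a typical point lies within a bounded number of wavelengths of a zero, and $\#\zcal_\psi\gg\mu^2$. This is the order predicted by the random wave model, in which the zeros have density $\mu^2/4\pi$ \cite{BD}. The Chern class forces only $\gg m$ zeros, counted with index.

For comparison, we recall some lower bounds for related counts on a surface at frequency $\mu$, where the random wave prediction is again of order $\mu^2$. Critical points of eigenfunctions are zeros of sections of weight one. Their growth on closed surfaces is studied in \cite{GY}, and a lower bound of order $\mu$ is proved in \cite{CP}. For nodal domains of Hecke--Maass forms, the method of \cite{GRS} gives $\mu^{1-\epsilon}$ \cite{Ki}. For sections of large weight on closed hyperbolic surfaces, equidistribution results are proved in \cite{CL}, and $L^4$ bounds for fixed $\phi$ in \cite{BR}.

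We prove Lemma \ref{ZEROLEM} without showing that the eigenfunctions are locally Gaussian. A complex wave carries a conserved current. If the wave has no zeros in a large region, its phase is single-valued there, and the current must either vanish or have a non-zero mean (Section \ref{VORTEX}). This is a div--curl argument in the spirit of Murat and Tartar, and it resembles the Liouville theorem of \cite{HN} for planar flows without stagnation points.

We exclude a non-zero mean by proving that, near a typical point, a typical $f_m$ carries equal energy in all directions at the scale of the wavelength (Sections \ref{HECKE} and \ref{LOCAL}). In weight zero, equidistribution near that scale is proved conditionally in \cite{H}, and for dihedral forms in \cite{HK}. We work with local limits as in \cite{Bo,ABL,In}. The idea of integrating in the vertical variable to confine a fourth moment to near-diagonal terms is taken from Ki \cite{Ki}. Finally, we exclude a vanishing current by varying $m$.

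We prove only a lower bound for the genus, and our constant depends on $\epsilon$. The random wave model suggests $g(\ncal_\psi)\sim m\mu^2/12$. We also do not show that all zeros of $f_m$ are non-degenerate, and none of the statements above requires it.

\section{Background and notations}

We write $e(x)=e^{2\pi ix}$, and $A\ll B$ for $A=O(B)$.

\subsection{$M$ as a Kaluza--Klein $3$-fold}
Let $z=x+iy\in\HH$, and let $\theta\in\R/2\pi\Z$ be the argument of a unit tangent vector at $z$. The Sasaki metric is $y^{-2}|dz|^2+(d\theta+y^{-1}dx)^2$. A function $\psi=f(z)e^{im\theta}$ satisfies $\Delta_M\psi=-(\mu^2+m^2)\psi$ if and only if
\begin{equation}\label{MAG}
(y\partial_x-im)^2f+y^2\partial_y^2f+\mu^2f=0 .
\end{equation}
It descends to $M$ if and only if $y^{-m}f\,dz^m$ is $\Gamma$-invariant. The raising and lowering operators on weight $m$ are
\[
E^\pm=y\partial_y\pm i(y\partial_x-im).
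\]

\subsection{The eigenfunctions}
If $\phi\in\fcal$ is a Maass form, write its eigenvalue as $\nu=\frac14+r^2$ with $r>0$, and let $m$ range over $\Z$. If $\phi$ is holomorphic of classical weight $2r$, put $\nu=r(1-r)$ and let $m\ge r$. In both cases set $b_m=(\nu+m(m+1))^{1/2}$. Starting from a multiple of $\phi$, respectively of $y^r\phi$, we obtain functions $f_m$ of equal $L^2(X)$ norm with
\begin{equation}\label{LADDER}
E^+f_m=b_mf_{m+1},\qquad E^-f_m=-b_{m-1}f_{m-1},\qquad \mu^2=\nu+m^2 .
\end{equation}
By Weyl's law and the dimension formula, $\#\{\phi: r\le T\}\asymp T^2$.

\subsection{Fourier expansions}
The Hecke eigenvalues $a(j)$ of $\phi$ are real. They satisfy $a(1)=1$, $a(j)^2\ll j$, and
\begin{equation}\label{HREL}
a(j)a(j')=\sum_{d\mid(j,j')}a(jj'/d^2).
\end{equation}
For a function $G$ on $\R^\times$ put
\[
\scal G(z)=\sum_{j\ne0}\frac{a(|j|)}{|j|^{1/2}}\,G(2\pi jy)\,e(jx).
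\]
Then $f_m=\scal W_m$, where $W_m$ is a real Whittaker function. For a Maass form, $W_0$ is an even or odd extension of a multiple of $\sqrt u\,K_{ir}(u)$. For a holomorphic form, $W_r$ is a multiple of $u^re^{-u}1_{u>0}$. By \eqref{MAG} and \eqref{LADDER},
\begin{gather}
u^2W_m''+\big(\mu^2-(u-m)^2\big)W_m=0,\label{ODE}\\
b_mW_{m+1}=uW_m'-(u-m)W_m,\qquad 2(m-u)W_m=b_mW_{m+1}+b_{m-1}W_{m-1}.\label{REC}
\end{gather}
By the unitarity of the Kirillov model (see \cite{BM}), we may normalize so that the $W_m$ are orthonormal in $L^2(\R^\times,du/|u|)$, and we do so.

The functions $W_m(\pm u)$ extend holomorphically to $\Re u>0$. As $u\to\infty$ in that half-plane,
\begin{equation}\label{WASY}
W_m(u)\sim c\,u^me^{-u}\quad(c\ne0),\qquad W_m(-u)=O(|u^{-m}e^{-u}|).
\end{equation}

\section{Topology of the nodal set: Proof of Lemma \ref{CHILEM}}

In this section $\phi$ and $m\ge2$ are fixed.

\subsection{The zeros are isolated}
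We continue $f_m$ to the complexification of $\HH$, as in \cite{Sa}. Let $\HH^-$ be the lower half-plane, and let $\partial\HH=\R\cup\{\infty\}$. Substitute $x=(z+w)/2$ and $y=(z-w)/2i$ in the Fourier expansion of $y^{-m}f_m$. By \eqref{WASY}, the series converges to a holomorphic function $F$ on $\HH\times\HH^-$, and
\[
F(z,\bar z)=(\Im z)^{-m}f_m(z),\qquad F(\gamma z,\gamma w)\gamma'(z)^m=F(z,w)\quad(\gamma\in\Gamma).
\]

\begin{lemma}\label{BDRY}
The function $F$ extends continuously to $\HH\times(\HH^-\cup\partial\HH)$, and $F(\cdot,b)\not\equiv0$ for every $b\in\partial\HH$.
\end{lemma}

\begin{proof}
The operator $E^-$ acts on $F$ as $\frac i2(z-w)^2\partial_w=\frac i2\partial_\zeta$, where $\zeta=1/(z-w)$. Taylor's formula in $\zeta$ at $w=\bar z$ gives
\[
F(z,w)=(\Im z)^{-m}\sum_{q\ge0}(-1)^q\,\frac{b_{m-1}\cdots b_{m-q}}{q!}\,f_{m-q}(z)\Big(\frac{\bar z-w}{z-w}\Big)^q .
\]
For holomorphic $\phi$ the sum is finite. For a Maass form we have $b_n^2=(n+\frac12)^2+r^2$, and so
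\[
\frac{b_{m-1}\cdots b_{m-q}}{q!}\ll q^{-m-1/2}.
\]
By \eqref{MAG}, $\Delta_{\HH}|f_n|^2\ge-2(\nu+n^2)|f_n|^2$. The mean value inequality on balls of radius $(1+|n|)^{-1}$ therefore gives $f_n(z)\ll1+|n|$, locally uniformly in $z$. Since $m\ge2$, the series converges uniformly for $w\in\HH^-\cup\partial\HH$ and $z$ in a compact set.

The set of $b$ with $F(\cdot,b)\equiv0$ is closed and $\Gamma$-invariant. Every orbit in $\partial\HH$ is dense, so this set is empty or all of $\partial\HH$. In the second case $F\equiv0$ by the maximum principle, which is false.
\end{proof}

\begin{prop}\label{ISOL}
The zeros of $f_m$ in $\HH$ are isolated.
\end{prop}

\begin{proof}
Put $F^*(z,w)=\overline{F(\bar w,\bar z)}$. Let $\ccal$ be the union of the one-dimensional components of the analytic set $\{F=F^*=0\}\subset\HH\times\HH^-$. It is closed, and invariant under the diagonal action of $\Gamma$. A non-isolated zero $z$ of $f_m$ gives a point $(z,\bar z)\in\ccal$. We assume $\ccal\neq\emptyset$ and derive a contradiction.

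First we show that the projection $\ccal\to\HH$ is proper. If it is not, then $\ccal$ accumulates at some $(z_0,b)\in\HH\times\partial\HH$. By Lemma \ref{BDRY}, there are a small disc $U\ni z_0$ and a small half-disc $N\subset\HH^-$ centered at $b$ such that $F\neq0$ on $\partial U\times N$. The non-empty curve $\ccal\cap(U\times N)$ is then proper and finite over $N$, so it projects onto $N$.

Let $B\subset\HH^-$ be a hyperbolic unit ball, and choose $\gamma_n\in\Gamma$ with $\gamma_nB\to b$. After passing to a subsequence, $\gamma_n^{-1}U$ converges to a point $b'\in\partial\HH$. For $w\in B$ and large $n$, there is $z_n\in U$ with $(z_n,\gamma_nw)\in\ccal$. Hence $F^*(\gamma_n^{-1}z_n,w)=0$. In the limit, $F(\bar w,b')=0$ for all $w\in B$, contrary to Lemma \ref{BDRY}.

Thus $\ccal\to\HH$ is a branched covering of some finite degree $d\ge1$. Let $\kappa(z)=(z-i)/(z+i)$, and define
\[
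S(z)=\sum_{(z,w)\in\ccal}\overline{\kappa(\bar w)},
\]
with multiplicities. This is a bounded holomorphic function on $\HH$.

Let $K$ be the part of the closed standard fundamental domain with $y\le2$. By properness and $\Gamma$-invariance, $\operatorname{dist}(z,\bar w)$ is bounded for $(z,w)\in\ccal$ with $z\in\Gamma K$. So $S(z)-d\,\overline{\kappa(z)}\to0$ as $z\to\partial\HH$ within $\Gamma K$. The vertical geodesic ending at an irrational point meets $\Gamma K$ arbitrarily close to its end. By Fatou's theorem, the bounded holomorphic function $S\kappa$ has boundary value $d$ almost everywhere, so $S\kappa\equiv d$. This is impossible, since $\kappa(i)=0$.
\end{proof}

\subsection{Nodal domains and genus}

\begin{proof}[Proof of Lemma \ref{CHILEM}]
By \eqref{WASY} and $a(1)=1$, the term $j=1$ dominates in the cusp:
\begin{equation}\label{CUSP}
\psi=c\,y^me^{-2\pi y}e^{i(2\pi x+m\theta)}(1+o(1))\qquad(y\to\infty),\quad c\ne0.
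\end{equation}
Together with Proposition \ref{ISOL}, this shows that $\zcal_\psi$ is finite. Hence $\{\psi=0\}$ is a finite union of fibers, and its complement $M'$ is connected.

The phase $\vartheta=\psi/|\psi|:M'\to S^1$ is a fiber bundle, since the circle action trivializes it over arcs. By \eqref{CUSP}, it has degree one on a high closed horocycle. It is therefore surjective on fundamental groups, and its fibers are connected. The sets $\{\pm\Re\psi>0\}$ are the inverse images of two open arcs, so each is connected.

The nodal set is the union of $\vartheta^{-1}(i)$, $\vartheta^{-1}(-i)$ and the circles over $\zcal_\psi$. Every other fiber of $M\to X$ meets both $\vartheta^{-1}(\pm i)$, so the closures of both sets meet each of these circles. Thus $\ncal_\psi$ is connected if $\zcal_\psi\ne\emptyset$. If $\zcal_\psi=\emptyset$, then $\vartheta$ is defined on all of $M$ and has degree $m$ on a regular fiber. In $H_1(M)\simeq\Z$ that fiber is $\pm6$ times the horocycle, so $m=6$.

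By \eqref{CUSP}, $\ncal_\psi$ is a compact semianalytic set with two cylindrical ends attached. Removing finitely many circles does not change its compactly supported Euler characteristic. What remains is a $2m$-sheeted orbifold covering of $X\setminus\zcal_\psi$. The orbifold Euler characteristic of $X$ is $-1/6$, so
\[
\chi(\ncal_\psi)=2m\Big(-\frac16-\sum_{z\in\zcal_\psi}\frac1{|\Gamma_z|}\Big).\qedhere
\]
\end{proof}

\section{\label{HECKE}Averages of Hecke eigenvalues}

Fix $0<\eta<1$, and let $\fcal_T=\{\phi\in\fcal:\eta T\le r\le T\}$. Implied constants in this section depend only on $\eta$.

\subsection{Review of the trace formulae}

\begin{lemma}\label{ORTH}
For large $T$ there is a probability measure $\PP_T$ on $\fcal$ such that
\[
\PP_T(\phi)\gg\frac1{T^2L(1,\Sym^2\phi)}\quad(\phi\in\fcal_T),\qquad
\E_T\,a(n)a(n')=\delta_{nn'}+O(T^{-1/3})\quad(n,n'\le T^{2.1}).
\]
\end{lemma}

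\begin{proof}
It suffices to construct such a measure for each of the two types of forms, and then to take the mean. For Maass forms, Kuznetsov's formula gives (see \cite{LWa})
\[
\sum_{r\le T}\frac{a(n)a(n')}{L(1,\Sym^2\phi)}=c_0T^2\delta_{nn'}+O_\epsilon\big(T^{1+\epsilon}(nn')^{7/64+\epsilon}+(nn')^{1/4+\epsilon}\big)
\]
with $c_0>0$, which is enough.

For holomorphic forms of weight $2r$, Petersson's formula \cite[Ch.~14]{IK} reads
\[
\frac{2\pi^2}{2r-1}\sum_\phi\frac{a(n)a(n')}{L(1,\Sym^2\phi)}=\delta_{nn'}+2\pi(-1)^r\sum_{c\ge1}\frac{S(n,n';c)}cJ_{2r-1}\Big(\frac{4\pi\sqrt{nn'}}c\Big).
\]
Sum this against $w(r/T)$, where $w\in C_c^\infty(0,\infty)$ is non-negative and equals $1$ on $[\eta,1]$. The diagonal term has order $T$. By Bessel's integral, $\sum_r(-1)^rw(r/T)J_{2r-1}(x)$ is bounded by the $L^1$ norm of $\sum_r(-1)^rw(r/T)e^{2irt}$, which is $O(1)$. Since $|J_k(x)|\le(x/2)^k/k!$, the terms with $c>CT^{1.1}$ are negligible when $C$ is large. By Weil's bound, the remaining terms contribute $O_\epsilon(T^{0.55+\epsilon})$.
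\end{proof}

We also use the mean value bound $\sum_{r\le T}L(1,\Sym^2\phi)\ll T^2$; see \cite{Luo} for Maass forms and \cite{LWu} for holomorphic forms. By the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{UNWEIGHT}
\#\mathcal E\ll T^2\,\PP_T(\mathcal E)^{1/2}\qquad(\mathcal E\subset\fcal_T).
\end{equation}

\subsection{Good forms}
Put $T_1=T^{1.01}$ and
\[
\acal(x)=\frac1x\sum_{j\le x}a(j)^2,\qquad L_\phi=\sum_{d\le2T_1}\frac{a(d^2)}d .
\]
For $1\le h\le T$ let $\ell=\lfloor T/h\rfloor$. The \emph{$h$-blocks} are the intervals of integers $I=(k\ell,(k+1)\ell]$ with $0\le k\ell<T$. Define
\[
M_{I,h}=\Big|\sum_{j\in I}a(j)a(j+h)\Big|+\frac1\ell\sum_{n\in I}\Big|\sum_{j\in I,\ j\le n}a(j)a(j+h)\Big|,\qquad V_h=\sum_IM_{I,h}^2 .
\]

\begin{definition}
A form $\phi\in\fcal_T$ is $K$-good if
\begin{gather}
K^{-1}\le L_\phi\le K,\qquad \acal(x)\le K\quad(1\le x\le T_1),\label{G1}\\
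\int_1^T|\acal(x)-L_\phi|^2\,dx\le KT^{3/4},\label{G2}\\
\sum_{h\le T}(T/h)^{1/4}\,V_h\le KT^2.\label{G3}
\end{gather}
\end{definition}

\begin{prop}\label{GOOD}
For every $\delta>0$ there is $K$ such that, for large $T$, at most $\delta T^2$ forms in $\fcal_T$ are not $K$-good.
\end{prop}

\begin{proof}
Let $1\le x\le2T_1$. By \eqref{HREL},
\[
\acal(x)-L_\phi=\sum_{d\le2T_1}c_d\,a(d^2),\qquad c_d=\frac{\lfloor x/d\rfloor}x-\frac1d,\qquad |c_d|\le\min\Big(\frac1x,\frac1d\Big).
\]
Lemma \ref{ORTH} gives $\E_TL_\phi^2\ll1$ and
\begin{equation}\label{RS}
\E_T|\acal(x)-L_\phi|^2\ll x^{-1}+T^{-1/4}.
\end{equation}
Summing over powers of two, we get $\E_T\sup_{x\le T_1}\acal(x)^2\ll1$. Integrating \eqref{RS}, we see that the left side of \eqref{G2} has mean $O(T^{3/4})$.

Next, $a(j)a(j+h)=\sum_{d\mid(j,h)}a(j(j+h)/d^2)$. For fixed $d$ and $h$, the integers $j(j+h)/d^2$ are distinct and at most $6T^2$. Let $n_d(I)$ be the number of multiples of $d$ in $I$. By Lemma \ref{ORTH} and Minkowski's inequality,
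\[
(\E_TM_{I,h}^2)^{1/2}\ll(1+T^{-1/3}\ell)^{1/2}\sum_{d\mid h}n_d(I)^{1/2}.
\]
Since $\sum_In_d(I)\le2T/d$, another application of Minkowski's inequality gives
\[
\E_TV_h\ll T\Big(1+\frac{T^{2/3}}h\Big)\Big(\sum_{d\mid h}d^{-1/2}\Big)^2 .
\]
The last factor is bounded on average over $h$. So the left side of \eqref{G3} has mean $O(T^2+T^{23/12})$. Markov's inequality and \eqref{UNWEIGHT} now handle every condition except $L_\phi\ge K^{-1}$.

For that condition, fix $w\in C_c^\infty(1,2)$ with $\int w=1$. We have $\sum a(j)^2j^{-s}=\zeta(s)L(s,\Sym^2\phi)/\zeta(2s)$, and $\Sym^2\phi$ has analytic conductor $O(T^2)$. The convexity bound gives
\[
\frac1{T_1}\sum_ja(j)^2w(j/T_1)=\frac{L(1,\Sym^2\phi)}{\zeta(2)}+O_\epsilon\big(T^\epsilon(T/T_1)^{1/2}\big).
\]
By partial summation, \eqref{RS} and \eqref{UNWEIGHT}, the left side is $L_\phi+o(1)$ for all but $o(T^2)$ forms. Finally, Lemma \ref{ORTH} gives $\sum_{\fcal_T}L(1,\Sym^2\phi)^{-1}\ll T^2$. Hence only $O(T^2/K)$ forms have $L(1,\Sym^2\phi)\le4/K$.
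\end{proof}

\section{\label{LOCAL}Local limits at the scale of the wavelength}

Fix $\eta$, $K$ and $Y>1$, and let $\Omega=\{0\le x<1,\ \frac12\le y\le Y\}$, with its normalized hyperbolic area. We consider a sequence of triples $(T,\phi,m)$ such that
\begin{equation}\label{SEQ}
T\to\infty,\qquad \phi\in\fcal_T\text{ is $K$-good},\qquad \eta T\le m,\mu\le T .
\end{equation}
After passing to a subsequence, $\beta=m/\mu$ tends to some $\beta_0>0$, and $L_\phi$ tends to some $L>0$. Implied constants may depend on $\eta,K,Y$.

\subsection{The limit field}
By Parseval's identity in $x$, \eqref{G1} and $a(j)^2\ll j$,
\begin{equation}\label{PARS}
\|\scal G\|_{L^2(\Omega)}^2\ll\int|G(u)|^2\big(1+|u|\,1_{|u|>T_1}\big)\frac{du}{|u|}.
\end{equation}
The same bound holds on a slightly larger region.

For fixed $l$ we have $b_{m+l}/\mu\to1$. We can therefore compute the moments of $(m-u)/\mu$ from the three-term recurrence in \eqref{REC} and orthonormality. This gives
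\begin{equation}\label{ARCSINE}
\int\Big(\frac{m-u}\mu\Big)^kW_{m+l}(u)^2\,\frac{du}{|u|}\longrightarrow\frac1\pi\int_0^\pi\cos^k\omega\,d\omega\qquad(k\ge0).
\end{equation}
In particular, for $G=W_{m+l}$ the range $|u|>T_1$ contributes $o(1)$ to \eqref{PARS}.

Choose $z\in\Omega$ and $\alpha\in\R/2\pi\Z$ independently and uniformly. For $\xi=\xi_1+i\xi_2$, put
\[
\tilde f_l(\xi)=e^{i\alpha-i\beta\xi_1}f_{m+l}(z+y\xi/\mu).
\]
By \eqref{MAG},
\begin{equation}\label{RESC}
\big((\partial_1-iA)^2+\partial_2^2+(1+\xi_2/\mu)^{-2}\big)\tilde f_l=0,\qquad A=\frac{m+l}{\mu+\xi_2}-\beta,
\end{equation}
and $A\to0$ in $C^\infty_{loc}$. By \eqref{PARS} and elliptic regularity, the laws of the $\tilde f_l$ are tight in $C^\infty_{loc}$.

Along a subsequence, then, $\tilde f_0$ converges in law to a random solution $\Psi$ of $\Delta\Psi+\Psi=0$ on $\R^2$ with finite variance. Its law is invariant under multiplication by constant phases. It is also stationary, because the map $z\mapsto z+y\xi/\mu$ changes the law of $z$ by $o(1)$ in total variation. By \eqref{LADDER}, jointly in $l\in\Z$,
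\[
\tilde f_l\to D^l\Psi,\qquad D=\partial_2+i\partial_1,\qquad D^{-1}=-(\partial_2-i\partial_1).
\]

We parametrize the unit circle of frequencies by $k(\omega)=(-\cos\omega,\sin\omega)$, so that $D$ has symbol $e^{i\omega}$. Let $\ical$ be the $\sigma$-algebra of translation invariant events. Let $\sigma$ be the spectral measure of the ergodic component of $\Psi$. It is a random measure on the circle, determined by
\[
\E\big[D^l\Psi(0)\,\overline{D^{l'}\Psi(0)}\ \big|\ \ical\big]=\int e^{i(l-l')\omega}\,d\sigma(\omega).
\]

\begin{prop}\label{ISOTROPY}
Almost surely, $\sigma=L\,d\omega/2\pi$.
\end{prop}

The content of the proposition is that $\sigma$ itself is uniform, and not only its mean. For instance, it excludes a plane wave with a random direction.

\subsection{Waves travelling in an arc of directions}
Let $\chi$ be a smooth function supported in a compact arc of $(0,\pi)$ on which $\cos\omega\ne\beta_0$. On a slightly larger arc we use the variable
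\[
v=u/\mu=\beta-\cos\omega ,
\]
which stays away from $0$. Equation \eqref{ODE} becomes $\partial_v^2W_m+\mu^2v^{-2}\sin^2\omega\,W_m=0$, and there is no turning point.

The Liouville--Green approximation for a solution and its derivative \cite[Ch.~6]{O}, together with \eqref{REC}, gives for each fixed $l$
\begin{equation}\label{WKB}
W_{m+l}=e^{il\omega}W^++e^{-il\omega}\overline{W^+}+o(|c_T|),\qquad
W^+=c_T\Big(\frac{|v|}{\sin\omega}\Big)^{1/2}e^{i\mu\Phi(v)},\qquad v\Phi'(v)=\sin\omega .
\end{equation}
Here $c_T$ is a constant, and the error is uniform on the arc. Note that $|W^+|^2du/|u|=|c_T|^2d\omega$. Comparison with \eqref{ARCSINE} shows that $|c_T|^2\to1/2\pi$.

Put $F=\scal(\chi W^+)$. Explicitly,
\[
F(z)=\Big(\frac{2\pi y}\mu\Big)^{1/2}\sum_ja(|j|)\,B(v_j)\,e^{i\mu\Phi(v_j)}e(jx),\qquad v_j=\frac{2\pi jy}\mu,\qquad B=\frac{c_T\chi}{\sqrt{\sin\omega}}.
\]
For $0.4\le y\le2Y$, the $j$ that occur have one sign and satisfy $cT\le|j|\le T$, where $c>0$ is fixed. Below, norms of functions of $\omega$ are taken in $L^2(d\omega/2\pi)$.

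\begin{lemma}\label{VAR}
For $R\ge1$,
\[
\limsup\Big\|\frac1R\int_0^R|F(z+yt/\mu)|^2dt-L\|\chi\|^2\Big\|^2_{L^2(\Omega)}\ll_\chi R^{-1/4}.
\]
\end{lemma}

\begin{proof}
We treat the case $j>0$, the other being identical. Write $|F|^2=\sum_{|h|\le T}S_h(y)e(hx)$, so that $S_{-h}=\overline{S_h}$. By \eqref{G2} and partial summation, uniformly in $y$,
\[
S_0(y)=L\int|B|^2dv+o(1)=L\|\chi\|^2+o(1).
\]
For $h\geq1$ we claim that
\begin{equation}\label{SH}
\int_{1/2}^Y|S_h(y)|^2dy\ll_\chi T^{-2}V_h .
\end{equation}
The average in $t$ multiplies $|S_h|^2$ by a factor $\ll\min(1,T/Rh)^2\le(T/Rh)^{1/4}$. So the lemma follows from \eqref{SH} and \eqref{G3}.

To prove \eqref{SH}, write
\[
S_h(y)=\frac{2\pi y}\mu\sum_ja(j)a(j+h)\,B(v_{j+h})\overline{B(v_j)}\,e^{iP_j(y)},\qquad P_j(y)=\mu\big(\Phi(v_{j+h})-\Phi(v_j)\big).
\]
The function $s(v)=v\Phi'(v)=\sqrt{1-(v-\beta)^2}$ satisfies $s''\le-1$ on the arc. Extend it smoothly to $\R$, with $s''\le-\frac12$ and with derivatives locally bounded uniformly in $T$. Extend $\Phi$ to $v>0$ accordingly.

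In each $h$-block $I$ that meets $[cT,T]$, choose an element $j_I\in[cT,T]$. The function $P_{j+1}-P_j$ is $O(h/T)$ in $C^2[0.4,2Y]$. Hence, for $j\in I\cap[cT,T]$, the functions
\[
y\,B(v_{j+h})\overline{B(v_j)}\,e^{i(P_j-P_{j_I})}
\]
are $O(1)$ in $C^2$, and their differences in $j$ are $O(h/T)$. They vanish for the other $j\in I$. Summation by parts gives
\[
S_h(y)=\frac1\mu\sum_Ie^{iP_{j_I}(y)}G_I(y),\qquad\|G_I\|_{C^2}\ll M_{I,h}.
\]

Now
\[
y\partial_y(P_j-P_{j'})=\mu\big(s(v_{j+h})-s(v_j)-s(v_{j'+h})+s(v_{j'})\big).
\]
Because $s''\le-\frac12$, this has size $\asymp h|j-j'|/T$. Its further derivatives in $y$ are $O(h|j-j'|/T)$. If $I$ and $I'$ are the $k$-th and $k'$-th blocks and $|k-k'|\ge2$, then $h|j_I-j_{I'}|/T\asymp|k-k'|$.

Majorize the integral in \eqref{SH} using a smooth weight supported in $(0.4,2Y)$, and expand the square. After two integrations by parts, the pair $(I,I')$ contributes
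\[
\ll T^{-2}(1+|k-k'|)^{-2}M_{I,h}M_{I',h}.
\]
Summing over pairs proves \eqref{SH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ISOTROPY}]
For a trigonometric polynomial $p=\sum p_le^{il\omega}$, put $W_p=\sum p_lW_{m+l}$ and $\Psi_p=\sum p_lD^l\Psi$. Then $\Psi_p$ is the local limit of $\scal W_p$, and $\|W_p\|=\|p\|$. By \eqref{PARS} and Fatou's lemma, $\E\int|p|^2d\sigma\ll\|p\|^2$. So $\E\sigma$ is absolutely continuous, and $\sigma$ almost surely gives no mass to any fixed finite set.

By \eqref{WKB}, $\langle W_p,\chi W^+\rangle\to\langle p,\chi\rangle$, since the term containing $e^{-2i\mu\Phi}$ tends to zero. It follows that $\|W_p-\chi W^+\|\to\|p-\chi\|$, and \eqref{PARS} gives
\[
\limsup\|\scal W_p-F\|_{L^2(\Omega)}\ll\|p-\chi\|.
\]
By Lemma \ref{VAR} and Fatou's lemma,
\[
\E\Big|\frac1R\int_0^R|\Psi_p(t,0)|^2dt-L\|\chi\|^2\Big|\le C_\chi R^{-1/8}+C\|p-\chi\|(\|p\|+\|\chi\|).
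\]
Conditioning on $\ical$ replaces the average by $\int|p|^2d\sigma$, and does not increase the left side. Let $R\to\infty$, and then let $p\to\chi$ uniformly. We obtain $\int|\chi|^2d\sigma=L\|\chi\|^2$ almost surely.

The same argument with $\overline{W^+}$ treats arcs in $(-\pi,0)$. Countably many such $\chi$ determine $\sigma$ away from a fixed finite set, which completes the proof.
\end{proof}

\section{\label{VORTEX}The current and the zeros}

\subsection{An inequality for waves without zeros}
Let $\Delta\Psi+\Psi=0$. The current $J=\Im(\overline\Psi\nabla\Psi)$ is divergence free. So there is a stream function $\Lambda$, defined up to a constant, with $J=(\partial_2\Lambda,-\partial_1\Lambda)$.

Let $Q=Q_\rho=[-\rho,\rho]^2$. Let $n$ be the total number of zeros of the restrictions of $\Re\Psi$ to the four closed sides of $Q$, counted with multiplicity.

\begin{lemma}\label{DIVCURL}
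Suppose that $\Psi$ is the $C^\infty_{loc}$ limit of solutions $\psi_i$ of equations \eqref{RESC}, with $A=A_i\to0$, and that no $\psi_i$ vanishes in $Q$. If $n<\infty$, then
\begin{equation}\label{INEQ}
\Big(\int_Q|J|\Big)^2\le\pi\Big(\int_Q|\Psi|^2\Big)\Big(n\operatorname*{osc}_{\partial Q}\Lambda+\int_{\partial Q}|J|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi_i=|\psi_i|e^{i\theta_i}$, with $\theta_i$ smooth and real-valued on $Q$. By \eqref{RESC}, the field
\[
J_i=|\psi_i|^2\big(\nabla\theta_i-(A_i,0)\big)
\]
is divergence free, and it converges uniformly to $J$. Let $\Lambda_i$ be its stream function, normalized to vanish at a corner of $Q$. By Stokes' theorem and the Cauchy--Schwarz inequality,
\[
\Big|\int_{\partial Q}\Lambda_i\,d\theta_i\Big|=\Big|\int_QJ_i\cdot\nabla\theta_i\Big|\ge\int_Q\frac{|J_i|^2}{|\psi_i|^2}-o(1)\ge\frac{(\int_Q|J_i|)^2}{\int_Q|\psi_i|^2}-o(1).
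\]

By Rolle's theorem, $\Re\psi_i$ has at most $n$ zeros on $\partial Q$ when $i$ is large. On each arc $\gamma$ between consecutive zeros, $\theta_i$ stays within $\pi/2$ of a constant. Subtract that constant and integrate by parts. This gives
\[
\Big|\int_\gamma\Lambda_i\,d\theta_i\Big|\le\pi\max_{\partial Q}|\Lambda_i|+\frac\pi2\int_\gamma|J_i|.
\]
If there are no zeros, the same bound holds for $\gamma=\partial Q$ without the first term. Now sum over the arcs and let $i\to\infty$.
\end{proof}

\subsection{Application to the limit field}
We call a wave \emph{standing} if it is a constant multiple of a real function. Let $\Psi$ be a limit field as in Section \ref{LOCAL}.

\begin{lemma}\label{FAIL}
Fix $l$. With probability tending to $1$ as $\rho\to\infty$, either $D^l\Psi$ is standing, or it has $n<\infty$ and violates \eqref{INEQ} on $Q_\rho$.
\end{lemma}

\begin{proof}
We use only stationarity, phase invariance and Proposition \ref{ISOTROPY}. All three hold for $D^l\Psi$, so we may take $l=0$.

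By the ergodic theorem, the averages of $|\Psi|^2$ and $|J|$ over $Q_\rho$ converge to $L$ and to $\E[\,|J(0)|\mid\ical]$, respectively. Where the latter vanishes, $J\equiv0$ almost surely. In that case $\Psi$ has constant phase on an open set, and is standing by analyticity. Otherwise $(\int_Q|J|)^2/\int_Q|\Psi|^2$ is asymptotic to a positive multiple of $\rho^2$.

It therefore suffices to show that the last factor in \eqref{INEQ} is $o(\rho^2)$ in probability. Clearly $\E\int_{\partial Q}|J|\ll\rho$. We estimate $n$ and the oscillation in turn.

Since $L>0$, the analytic function $\Psi$ is almost surely not identically zero. Stationarity and phase invariance then give $\Re\Psi(0)\ne0$ almost surely. Every directional derivative of $\Psi$, of any order, has variance at most $L$. By Taylor's formula, $t\mapsto\Re\Psi(t,0)$ extends to an entire function $h$ with
\[
\E\max_{|t|\le2\rho}|h(t)|\le\sqrt L\,e^{2\rho}.
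\]
By Jensen's formula, $h$ has $O(\rho)$ zeros in $|t|\le\rho$, with probability tending to one. The same holds in the vertical direction, and by stationarity on each side of $Q_\rho$. Hence $n=O(\rho)$ with probability tending to one.

Finally, let $\bar J_2=\lim_{R\to\infty}R^{-1}\int_0^RJ_2(t,0)\,dt$, which exists almost surely and in $L^1$. Since $\operatorname{div}J=0$, for fixed $\tau$ we have
\[
\int_0^R\big(J_2(t,\tau)-J_2(t,0)\big)dt=\int_0^\tau\big(J_1(0,t)-J_1(R,t)\big)dt,
\]
and the right side is bounded in $L^1$ as $R\to\infty$. So $\bar J_2$ is invariant under vertical as well as horizontal translations. By Proposition \ref{ISOTROPY},
\[
\bar J_2=\E[J_2(0)\mid\ical]=\int\sin\omega\,d\sigma=0 .
\]
Thus the oscillation of $\Lambda$ on a horizontal segment of length $2\rho$ is $o(\rho)$ in probability. The same holds for vertical segments, since $\int\cos\omega\,d\sigma=0$. Hence $\operatorname{osc}_{\partial Q}\Lambda=o(\rho)$ in probability.
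\end{proof}

\begin{lemma}\label{ONE}
Almost surely, at most one of the waves $D^l\Psi$, $l\in\Z$, is standing.
\end{lemma}

\begin{proof}
We have $\overline{D^l\Psi}=(-1)^lD^{-l}\overline\Psi$. So if $D^l\Psi$ is standing, then $D^{2l}\Psi$ is a unimodular multiple of $\overline\Psi$. If this happens for two indices $l\ne l'$, then $D^{2l}\Psi\,\overline{D^{2l'}\Psi}$ is a unimodular multiple of $|\Psi|^2$. But by Proposition \ref{ISOTROPY}, these two functions almost surely have spatial means $0$ and $L$.
\end{proof}

Let $p_l(\rho)$ be the normalized area of the set of $z\in\Omega$ for which $f_{m+l}$ has no zero in $z+(y/\mu)Q_\rho$. It is non-increasing in $\rho$.

\begin{prop}\label{BLOCK}
Given $\eta,K,Y$ and $N\geq 1$, there is $\rho$ with the following property. For all large $T$, all $K$-good $\phi\in\fcal_T$, and all $m$ with $\eta T\le m,\mu\le T$,
\[
\sum_{l=0}^{N-1}p_l(\rho)\le2 .
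\]
\end{prop}

\begin{proof}
Otherwise there is a sequence as in \eqref{SEQ} along which $\liminf\sum_lp_l(\rho)\ge2$ for every fixed $\rho$. Pass to a limit field $\Psi$. By Skorokhod's theorem we may assume that the convergence is almost sure.

By Lemma \ref{DIVCURL}, $\limsup p_l(\rho)$ is at most the probability that $D^l\Psi$ has $n=\infty$ or satisfies \eqref{INEQ} on $Q_\rho$. Let $\rho\to\infty$, and apply Lemmas \ref{FAIL} and \ref{ONE}. We obtain
\[
2\le\sum_{l=0}^{N-1}\PP(D^l\Psi\text{ is standing})\le1,
\]
a contradiction.
\end{proof}

\section{Completion of the proof of Theorem \ref{MAIN}}

\begin{proof}[Proof of Lemma \ref{ZEROLEM}]
Only $O(\eta T^3)$ elements of $\bcal(T)$ have $\min(r,m,\mu)<\eta T$. This is clear for $r$ and $m$. If $\mu<\eta T\le m$, then $\phi$ is holomorphic and $m-r\le\mu^2/m<\eta T$, which gives the claim for $\mu$.

Choose $\eta$ so that these elements form at most a proportion $\epsilon/3$ of $\bcal(T)$. By Proposition \ref{GOOD}, choose $K$ so that the forms in $\fcal_T$ which are not $K$-good account for at most a further $\epsilon/3$. Choose $Y$ so that $\Omega$ covers $X$ up to area $\epsilon/2$.

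For each remaining $\phi$, the remaining weights $m$ form an interval of length at most $T$. Cover it by at most $T/N+1$ runs of $N$ consecutive weights, each starting in the interval, and apply Proposition \ref{BLOCK} to each run. The total of the quantities $p_l(\rho)$ over all remaining eigenfunctions is $O(T^3/N+T^2)$.

By Markov's inequality, if $N$ is large then all but a proportion $\epsilon/3$ of $\bcal(T)$ among these have $p_l(\rho)\operatorname{Area}(\Omega)\le\epsilon/2$. The square $z+(y/\mu)Q_\rho$ lies within hyperbolic distance $2\rho/\mu$ of $z$, and $\mu$ varies by a factor $1+o(1)$ along a run. So the lemma holds with $R=3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Part (i) is contained in Lemma \ref{CHILEM}. For (ii) we may assume $\epsilon<1$. Apply Lemma \ref{ZEROLEM} with $\epsilon/2$, and choose $\eta$ so that at most a proportion $\epsilon/2$ of $\bcal(T)$ has $\min(m,\mu)<\eta T$.

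For every other $\psi$, the discs of radius $R/\mu$ around the points of $\zcal_\psi$ cover an area of at least $\pi/3-1/2$. Hence $\#\zcal_\psi\gg\mu^2/R^2$. By Lemma \ref{CHILEM},
\[
g(\ncal_\psi)\ge\frac m3\,\#\zcal_\psi\gg\frac{m\mu^2}{R^2}\ge\frac{\eta^3}{R^2}\,\lambda^3 .\qedhere
\]
\end{proof}

\end{document}
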